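# Does $X_0(N)$ have rational singularities at every prime?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the modular curve $X_0(N)$ over $\mathbb Z$ has rational singularities for every $N$. This was open at the primes 2 and 3 for two infinite families of levels, where the singularities are wild quotients. Together with a theorem of Česnavičius, Neururer and Saha, it shows that the Manin constant of every modular parametrization divides its degree. We also determine when the coarse moduli scheme commutes with reduction modulo $p$. The proof reduces both problems to the actions of inertia groups on strict localizations, and computes the cohomology of those actions.

## 1. Introduction

The quotient of a regular surface by a finite group has rational singularities wherever the stabilizers have invertible order. When the residue characteristic divides that order (the *wild case*), rationality can fail, already for a group of order 2 ([1]).

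Let $X_0(N)$ be the compactified coarse moduli scheme over $\mathbb Z$ of elliptic curves with a cyclic subgroup of order $N$. It is locally a quotient of a regular arithmetic surface, and wild stabilizers occur in characteristics 2 and 3. Rationality of its singularities is what allows the Néron model of its Jacobian $J_0(N)$ to be described in terms of $X_0(N)$ itself. The following is known.

- In 1973, Deligne and Rapoport ([7]) showed that $X_0(N)$ is semistable at $p$ if $p^2\nmid N$. Its singularities above such $p$ are therefore rational.
- In 1990, Edixhoven ([8]) resolved the singularities above all $p\ge5$. These are tame, hence rational. Raynaud ([17]) then studied rationality in connection with the Néron model of $J_0(N)$.
- In work published in 2024, Česnavičius, Neururer and Saha ([6, §6]) proved rationality above 2 if $8\nmid N$ or $N$ has a prime factor $\equiv3 \pmod 4$. They proved it above 3 if $27\nmid N$ or $N$ has a prime factor $\equiv2\pmod3$.

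This leaves two infinite families of levels, which include all large powers of 2 and of 3. To our knowledge the following question has remained open for them.

**Question 1.1.** *Does $X_0(N)$ have rational singularities for every $N$?*

Our main result is that it does.

**Theorem 1.2.** *For every $N\ge1$, the scheme $X_0(N)$ has rational singularities.*

One reason to ask the question comes from the Manin constant. Let $E/\mathbb Q$ be an elliptic curve of conductor $N$, with Néron differential $\omega_E$. Let $\omega_f$ be the differential attached to its normalized newform. For $\Gamma_1(N)\subset\Delta\subset\Gamma_0(N)$ and a surjection $\phi:(X_\Delta)_{\mathbb Q}\to E$, the *Manin constant* is the integer $c_\phi$ with $\phi^*\omega_E=c_\phi\,\omega_f$.

It is shown in [6, Theorems 1.1 and 1.2] that $c_\phi\mid\deg\phi$ for $X_1(N)$. For $X_0(N)$, the bound there loses a factor of 2 or 3 on the two families above. Theorem 1.2 removes this loss.

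**Corollary 1.3.** *For all $E$, $\Delta$ and $\phi$ as above, $c_\phi$ divides $\deg\phi$.*

The same computation answers a second question. Let $Y_0(N)\subset X_0(N)$ be the complement of the cusps. The coarse moduli scheme of the $\Gamma_0(N)$-problem over $\mathbb F_p$ maps to $Y_0(N)\otimes\mathbb F_p$, and this map is an isomorphism for $p\ge5$ ([10, §8.5]). Česnavičius ([5]) showed that the analogous statement fails at $p=2$ for $\Gamma_1(4)$ and infinitely many other level structures. We know of no earlier complete answer for $\Gamma_0(N)$.

**Theorem 1.4.** *Write $N=p^nN'$ with $p\nmid N'$. The formation of $Y_0(N)$ fails to commute with reduction modulo $p$ if and only if $n\ge2$, $N'>1$, and one of the following holds:*

1. *$p=2$, and every prime factor of $N'$ is $\equiv1\pmod4$;*
2. *$p=3$, and every prime factor of $N'$ is $\equiv1\pmod3$.*

The reduction to inertia groups follows the work of Blum-Smith and Marques ([2]) on the Cohen-Macaulayness of permutation invariants. They use a theorem of Raynaud to replace a group action by the actions of its inertia groups on strict localizations ([2, Theorem 3.1]). They then obtain an obstruction by reducing an identity modulo a prime whose inertia group is a whole $p$-group ([2, Lemma 3.7]). We take the same first step for rational singularities. Our second step resembles theirs, but gives a *sufficient* condition: a cohomology class that survives reduction at such a prime cannot come from the resolution (proposition 3.2).

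The main new ingredient is proposition 3.5. It shows that, at the relevant points, the maximal ideal of the deformation ring has no higher group cohomology. Its one-dimensional prototype is the projectivity of the maximal ideal in a weakly ramified extension (see [11]). Weak ramification has also been used to prove rationality of other wild quotients, by Lorenzini ([14]) for products of curves and by Obus and Wewers ([15]) for arithmetic surfaces. The use of group cohomology to study singularities of modular invariant rings goes back to Ellingsrud and Skjelbred ([9]).

Section 2 collects background. Section 3 contains the general results on inertia groups. Section 4 applies them to $X_0(N)$ and proves the three statements above. Section 5 compares the results with earlier work and lists some questions.

## 2. Background

Throughout, $p$ is a prime, $k=\overline{\mathbb F}_p$, and $W$ is the ring of Witt vectors of $k$.

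### 2.1. Rational singularities

An excellent normal scheme $X$ of dimension two has a resolution $\rho:\tilde X\to X$ ([13]). It has **rational singularities** if $R^1\rho_*\mathcal O_{\tilde X}=0$, a condition independent of $\rho$. We will use that $H^1(Y,\mathcal O_Y)=0$ whenever $Y$ is normal, and proper and birational over a two-dimensional regular local ring ([12, Proposition 1.2]).

Suppose $X$ is a flat projective relative curve over $\mathbb Z$. Then $H^2(X,\mathcal O_X)=0$, so the Leray spectral sequence gives
$$0\to H^1(X,\mathcal O_X)\to H^1(\tilde X,\mathcal O_{\tilde X})\to H^0(X,R^1\rho_*\mathcal O_{\tilde X})\to0. \tag{2.1}$$
Suppose also that $X_{\mathbb Q}$ is geometrically connected and has a rational point. Let $\mathcal J$ be the Néron model of its Jacobian. By [3, Theorems 9.5/4 and 8.4/1],
$$H^1(\tilde X,\mathcal O_{\tilde X})=\operatorname{Lie}\mathcal J. \tag{2.2}$$

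### 2.2. Acyclic modules

Let $P$ be a finite $p$-group. A $P$-module $L$ is **acyclic** if $H^i(P,L)=0$ for all $i>0$. Induced modules, meaning those of the form $\bigoplus_{\sigma\in P}\sigma L_0$, are acyclic. Acyclicity passes to direct summands, to extensions, and to quotients by acyclic submodules.

**Lemma 2.1.** *If $L$ has no $p$-torsion and $L/pL$ is acyclic, then $L$ is acyclic.*

*Proof.* For $i>0$, the long exact sequence shows that multiplication by $p$ is surjective on $H^i(P,L)$. This group is killed by $|P|$, so it is zero. ∎

If $P$ is a Sylow $p$-subgroup of a finite group $G$ and $L$ is a $W[G]$-module, then restriction $H^i(G,L)\to H^i(P,L)$ is injective. We use this without further comment.

### 2.3. Modular curves

The scheme $X_0(N)$ is normal, projective and flat over $\mathbb Z$, and finite over the $j$-line. It is regular along the cusps ([4, §6]).

Fix a prime $\ell\ge3$ not dividing $Np$. Let $M$ be the fine moduli scheme over $\mathbb Z[1/\ell]$ of triples $(E,C,\alpha)$, where $C\subset E$ is cyclic of order $N$ and $\alpha$ is a full level-$\ell$ structure. Then $M$ is regular ([10, Theorem 6.6.1]), and
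$$Y_0(N)[1/\ell]=M/\Gamma,\qquad \Gamma=\mathrm{GL}_2(\mathbb Z/\ell)/\{\pm1\}.$$
The coarse moduli scheme over $\mathbb F_p$ is $M_{\mathbb F_p}/\Gamma$.

At a $k$-point $(E,C,\alpha)$, the completed strict henselization of $M$ is the universal deformation ring $R$ of $(E,C)$. The inertia group is
$$G=\operatorname{Aut}(E,C)/\{\pm1\}.$$
The order of $G$ is prime to $p$ unless $p\in\{2,3\}$ and $E$ is the supersingular curve $j=0$. For that curve, $\operatorname{Aut}(E)$ is $\mathrm{SL}_2(\mathbb F_3)$ if $p=2$ and is dicyclic of order 12 if $p=3$. Its quotient by $\pm1$ is $A_4$ or $S_3$, respectively.

Now let $E$ be supersingular, and write $N=p^nN'$ with $p\nmid N'$. The $p$-primary part $C_0$ of $C$ is the only subgroup scheme of $E$ of order $p^n$. The prime-to-$p$ part of $C$ deforms uniquely. Put $E'=E/C_0$, and let $A\cong W[[t]]$ and $A'\cong W[[t']]$ be the deformation rings of $E$ and $E'$. The group $G$ embeds in $\operatorname{Aut}(E')/\{\pm1\}$, so it acts on both rings. If $n=0$, then $R=A$. If $n\ge1$, we have the following facts.

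**(a)** The ring $R$ is free of rank $d=p^{n-1}(p+1)$ over each of $A$ and $A'$. For $A$ this is [10, Theorem 6.6.1]. For $A'$, use that the dual of a cyclic isogeny is cyclic ([10, §6.7]).

**(b)** The $G$-equivariant map $A\,\widehat\otimes_W A'\to R$ is surjective. Indeed, by rigidity ([10, §2.4]), an isogeny has at most one lift to given deformations of its source and target. So the induced map of deformation functors is injective.

**(c)** For suitable parameters $x$ of $A/pA$ and $y$ of $A'/pA'$, the ring $R/pR$ is the quotient of $k[[x,y]]$ by
$$(x^{p^n}-y)(x-y^{p^n})\prod_{a+b=n,\ a,b\ge1}(x^{p^{a-1}}-y^{p^{b-1}})^{p-1}$$
([10, §13.4]). We need this only when $n=1$ or $p^n=4$.

Call an action of a $p$-group $P$ on $k[[t]]$ a **Möbius action** if
$$\sigma(t)=\frac{t}{1+c_\sigma t}\qquad(\sigma\in P),$$
where the constants $c_\sigma\in k$ are pairwise distinct.

**Lemma 2.2.** *Let $p\in\{2,3\}$, let $E/k$ be supersingular, and let $P\subset\operatorname{Aut}(E)/\{\pm1\}$ be a $p$-group. For a suitable parameter $t$, the action of $P$ on $A/pA=k[[t]]$ is a Möbius action.*

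*Proof.* Take $m=3$ if $p=2$, and $m=4$ if $p=3$. Each component of the fine moduli curve of full level $m$ over $k$ is an open subset of $\mathbb P^1_k$. Choose a point above $E$, and a coordinate $t$ on $\mathbb P^1_k$ vanishing there. The completed local ring at this point is $A/pA$. The group $\operatorname{Aut}(E)/\{\pm1\}$ acts faithfully on this $\mathbb P^1_k$ and fixes the point. An automorphism fixing $t=0$ has the form $t\mapsto at/(1+ct)$, and $a=1$ if its order is a power of $p$. ∎

## 3. Inertia groups and rational singularities

We first reduce both of our problems to inertia groups.

**Theorem 3.1.** *Let $M$ be an integral regular scheme of dimension two, flat and quasi-projective over $\mathbb Z$. Let a finite group $\Gamma$ act faithfully on $M$, and put $X=M/\Gamma$. Let $y\in M$ be a closed point of residue characteristic $p$, with image $x\in X$. Let $G$ be its inertia group and $R$ its completed strict henselization. Then:*

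1. *$X$ has a rational singularity at $x$ if and only if $R^G$ does.*
2. *The map $M_{\mathbb F_p}/\Gamma\to X_{\mathbb F_p}$ is an isomorphism over $x$ if and only if $H^1(G,R)=0$.*

*Proof.* By Raynaud's theorem ([16, Chapitre X, §1]; see [2, Lemma 2.14] for a detailed proof), the strict henselization of $X$ at $x$ is the ring of $G$-invariants in that of $M$ at $y$. Invariants commute with flat base change, so its completion is $R^G$.

The map $\mathcal O_{X,x}\to R^G$ is faithfully flat and regular. A resolution of $X$ therefore pulls back to a resolution of $\operatorname{Spec}R^G$, compatibly with $R^1\rho_*\mathcal O$. This proves (1).

In the same way, the completed strict henselization of $M_{\mathbb F_p}/\Gamma$ is $(R/pR)^G$. There is an exact sequence
$$0\to R^G/pR^G\to(R/pR)^G\to H^1(G,R)[p]\to0. \tag{3.1}$$
The $W$-module $H^1(G,R)$ is killed by a power of $p$, so it vanishes if and only if its $p$-torsion does. This proves (2). ∎

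Rationality can hold even when $H^1(G,R)\neq0$. The next proposition gives a sufficient condition.

**Proposition 3.2.** *Let $(R,\mathfrak m,k)$ be a complete regular local ring of dimension two. Let a finite group $G$ act faithfully on $R$ and trivially on $k$, with $R^G$ noetherian and $R$ finite over it. Let $I\subset G$ be a subgroup acting trivially on $\mathfrak m/\mathfrak m^2$. If the natural map*
$$H^1(G,R)\to H^1(I,k)$$
*is injective, then $R^G$ has a rational singularity.*

*Proof.* Let $Z\to\operatorname{Spec}R^G$ be a resolution, and let $\pi:Y\to Z$ be the normalization of $Z$ in $\operatorname{Frac}R$. Then $\pi$ is finite, $(\pi_*\mathcal O_Y)^G=\mathcal O_Z$, and $Y$ is proper and birational over $\operatorname{Spec}R$. Hence $H^0(Y,\mathcal O_Y)=R$ and $H^1(Y,\mathcal O_Y)=0$.

Let $\xi\in H^1(Z,\mathcal O_Z)$ be represented by a Čech cocycle $(a_{ij})$ on an affine open cover $(U_i)$. On $Y$ we can write $a_{ij}=b_i-b_j$ with $b_i\in\mathcal O_Y(\pi^{-1}U_i)$. The $a_{ij}$ are invariant. So for each $\sigma\in G$, the functions $\sigma b_i-b_i$ glue to an element $h_\sigma\in R$, and $h$ is a 1-cocycle of $G$.

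Let $V$ be the valuation ring of the $\mathfrak m$-adic order on $\operatorname{Frac}R$. Its residue field is the function field of $\mathbb P(\mathfrak m/\mathfrak m^2)$, so $I$ is contained in the inertia group of $V$. By properness, $V$ has a center on $Y$, which lies in some $\pi^{-1}U_i$. For this $i$ we have $b_i\in V$. Therefore
$$h_\sigma=\sigma b_i-b_i\in\mathfrak m_V\cap R=\mathfrak m\qquad\text{for all }\sigma\in I.$$

Thus $h$ maps to zero in $H^1(I,k)$. By hypothesis there is an $r\in R$ with $h_\sigma=\sigma r-r$ for all $\sigma\in G$. Each $b_i-r$ is then invariant, so it lies in $\mathcal O_Z(U_i)$. Since $a_{ij}=(b_i-r)-(b_j-r)$, we conclude that $\xi=0$. ∎

The rest of this section verifies the hypothesis for a class of actions. Let $P$ be a $p$-group of order $q$. Suppose it acts on $W[[t]]$ and on $W[[t']]$ by $W$-algebra automorphisms that reduce modulo $p$ to Möbius actions, with constants $c_\sigma$ and $c'_\sigma$. Put
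$$S=W[[t,t']],\qquad \mathfrak n=(p,t,t'),\qquad \bar S=k[[t,t']],\qquad \bar{\mathfrak n}=(t,t')\bar S.$$
The ideals $t\bar S$ and $t'\bar S$ are $P$-stable, and hence so is
$$\mathfrak a=(tt',\,t^{q+1},\,t'^{\,q+1})\bar S.$$
The norms $\nu=\prod_\sigma\sigma(t)$ and $\nu'=\prod_\sigma\sigma(t')$ in $\bar S$ are invariant. They are unit multiples of $t^q$ and $t'^{\,q}$.

**Lemma 3.3.** *The $P$-modules $tk[[t]]$, $\bar{\mathfrak n}$, $\bar{\mathfrak n}/\mathfrak a$ and $\mathfrak a$ are acyclic.*

*Proof.* We have $\sigma(t)=\sum_{j\ge0}(-c_\sigma)^jt^{j+1}$, and the $c_\sigma$ are distinct. By Vandermonde's determinant, the $q$ elements $\sigma(t)$ form a basis of $tk[[t]]/t^{q+1}k[[t]]$. This module is therefore free over $k[P]$.

It follows that the elements $\nu^i\sigma(t)$, for $i\ge0$ and $\sigma\in P$, form a topological basis of $tk[[t]]$. Consequently
$$tk[[t]]=\bigoplus_{\sigma}\sigma\big(t\,k[[\nu]]\big),\qquad t\bar S=\bigoplus_\sigma\sigma\big(t\,k[[\nu,t']]\big).$$
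Both modules are induced. So is $\bar{\mathfrak n}/t\bar S\cong t'k[[t']]$, by symmetry, and hence $\bar{\mathfrak n}$ is acyclic.

Finally,
$$\bar{\mathfrak n}/\mathfrak a\cong tk[[t]]/t^{q+1}k[[t]]\ \oplus\ t'k[[t']]/t'^{\,q+1}k[[t']]$$
is free over $k[P]$. Thus $\mathfrak a$ is a direct summand of $\bar{\mathfrak n}$ as a $k[P]$-module. ∎

**Lemma 3.4.** *Let $F\in\bar S$ generate a $P$-stable ideal. Suppose that $F(t,0)$ and $F(0,t')$ both vanish to order exactly $d$, where $d$ is a positive multiple of $q$. Then $F\bar S$ has a $P$-invariant generator.*

*Proof.* By Weierstrass preparation we may assume
$$F=\sum_{i=0}^d a_i\,t'^{\,d-i},\qquad a_i\in k[[t]],\quad a_0=1.$$
Here $a_d=F(t,0)$ is a unit multiple of $t^d$. For $\sigma\in P$, the element
$$(1+c'_\sigma t')^d\,\sigma(F)=\sum_{i=0}^d\sigma(a_i)\,t'^{\,d-i}(1+c'_\sigma t')^i$$
lies in $F\bar S$ and is a polynomial in $t'$ of degree at most $d$. By uniqueness in Weierstrass division, it equals $u_\sigma F$ for some $u_\sigma\in k[[t]]$. Setting $t'=0$ gives $u_\sigma=\sigma(a_d)/a_d$.

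Thus $\sigma$ multiplies both $F$ and $a_dt'^{\,d}$ by $u_\sigma(1+c'_\sigma t')^{-d}$. So the element
$$F\cdot\frac{(\nu\nu')^{d/q}}{a_d\,t'^{\,d}}$$
is invariant. The fraction is a unit of $\bar S$, so this is the required generator. ∎

**Proposition 3.5.** *Let $(R,\mathfrak m)$ be a regular local ring that is the quotient of $S$ by a $P$-stable ideal. Suppose $R$ is free of rank $d$ over each of $W[[t]]$ and $W[[t']]$, where $q\mid d$ and $d>q$. Then $P$ acts trivially on $\mathfrak m/\mathfrak m^2$, and $\mathfrak m$ is acyclic.*

*Proof.* Since $R$ is regular of dimension two, $R=S/\Phi S$ for some $\Phi\in\mathfrak n\setminus\mathfrak n^2$. Let $F\in\bar S$ be the reduction of $\Phi$. The rings $R/(p,t)$ and $R/(p,t')$ have length $d$, so $F(0,t')$ and $F(t,0)$ have order $d$. As $d\ge q+1$, this gives
$$F\in\mathfrak a\subset\bar{\mathfrak n}^2.$$
Hence $\Phi\equiv pu\pmod{\mathfrak n^2}$ for some $u\in S$. Because $\Phi\notin\mathfrak n^2$, this $u$ is a unit, and so $p\in\mathfrak m^2$. It follows that $\mathfrak m/\mathfrak m^2=\bar{\mathfrak n}/\bar{\mathfrak n}^2$, on which $P$ acts trivially.

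Next we compare $\mathfrak m$ with $\bar{\mathfrak n}$. Each of $p$ and $\Phi$ lies in $\mathfrak n\setminus\mathfrak n^2$, and $S$ is regular. Therefore
$$\mathfrak n^2\cap pS=p\mathfrak n,\qquad \mathfrak n^2\cap\Phi S=\Phi\mathfrak n.$$
These are the kernels of the surjections $\mathfrak n^2\to\bar{\mathfrak n}^2$ and $\mathfrak n^2\to\mathfrak m^2$. We obtain $P$-equivariant isomorphisms
$$\bar{\mathfrak n}^2/F\bar{\mathfrak n}\ \cong\ \mathfrak n^2/(p\mathfrak n+\Phi\mathfrak n)\ \cong\ \mathfrak m^2/p\mathfrak m. \tag{3.2}$$

Since $F\in\mathfrak a$, the map $S\to\bar S/\mathfrak a$ factors through $R$. Let $\mathfrak b$ be the kernel of $R\to\bar S/\mathfrak a$. It is generated by $p$, $tt'$, $t^{q+1}$ and $t'^{\,q+1}$, so $\mathfrak b\subset\mathfrak m^2$. The isomorphisms (3.2) commute with the maps to $\bar S/\mathfrak a$, and so they identify $\mathfrak b/p\mathfrak m$ with $\mathfrak a/F\bar{\mathfrak n}$. Also $\mathfrak m/\mathfrak b=\bar{\mathfrak n}/\mathfrak a$. This yields an exact sequence of $P$-modules
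$$0\to\mathfrak a/F\bar{\mathfrak n}\to\mathfrak m/p\mathfrak m\to\bar{\mathfrak n}/\mathfrak a\to0.$$

By lemma 3.4, $F\bar{\mathfrak n}\cong\bar{\mathfrak n}$ as $P$-modules. Lemma 3.3 now shows that both ends of the sequence are acyclic, and hence so is $\mathfrak m/p\mathfrak m$. Since $\mathfrak m$ has no $p$-torsion, lemma 2.1 completes the proof. ∎

## 4. The curve $X_0(N)$

We return to the notation of §2.3. Thus $N=p^nN'$, the pair $(E,C)$ is defined over $k$, its deformation ring is $(R,\mathfrak m)$, and its inertia group is $G$. Let $P$ be a Sylow $p$-subgroup of $G$.

### 4.1. The inertia groups and their cohomology

**Lemma 4.1.** *Let $p\in\{2,3\}$ and let $E$ be supersingular. Put $m=4$ if $p=2$, and $m=3$ if $p=3$.*

1. *If $N'=1$, then $G=A_4$ for $p=2$, and $G=S_3$ for $p=3$.*
2. *If $N'>1$, then $|G|$ is either prime to $p$ or equal to $p$. The second case occurs for some $C$ if and only if every prime factor of $N'$ is $\equiv1\pmod m$.*

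*Proof.* Part (1) holds because $E$ has only one subgroup scheme of order $p^n$.

For (2), suppose $p$ divides $|G|$. Then $\operatorname{Aut}(E,C)$ contains an element $u$ of order $m$, and $u$ is a root of the $m$th cyclotomic polynomial in $\operatorname{End}(E)$. Let $r$ be a prime factor of $N'$. Then $u$ acts on the line $C[r]$ by an element $\lambda\in\mathbb F_r^\times$ of order $m$. Hence $r\equiv1\pmod m$.

If $|G|>p$, then $\operatorname{Aut}(E,C)$ contains the quaternion group (for $p=2$) or the whole dicyclic group (for $p=3$). In either case it contains an element conjugating $u$ to $u^{-1}$. This forces $\lambda=\lambda^{-1}$, a contradiction.

Conversely, suppose every prime $r\mid N'$ is $\equiv1\pmod m$. An automorphism $u$ of order $m$ is then diagonalizable on each Tate module $T_rE$. So it stabilizes a cyclic subgroup of order $N'$. ∎

**Proposition 4.2.**

1. *If $P=1$, or $n\le1$, or $N=4$, then $H^1(G,R)=0$.*
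2. *In every other case, $P$ acts trivially on $\mathfrak m/\mathfrak m^2$, and reduction gives an isomorphism*
$$H^1(G,R)\cong\operatorname{Hom}(G,k).$$

*Proof.* The case $P=1$ is immediate. So we may assume that $p\in\{2,3\}$ and that $E$ is supersingular. By lemma 2.2 we can choose $t$ and $t'$ so that $P$ acts on $A/pA$ and $A'/pA'$ by Möbius actions.

*The case $n\le1$.* Let $\bar{\mathfrak m}$ be the maximal ideal of $R/pR$. If $n=0$, then $\bar{\mathfrak m}=tk[[t]]$. If $n=1$, then by §2.3(c) the curve $\operatorname{Spec}R/pR$ has two transverse branches. Exactly one maps isomorphically to $\operatorname{Spec}A/pA$, and the other maps isomorphically to $\operatorname{Spec}A'/pA'$. So $P$ preserves each branch, and $\bar{\mathfrak m}\cong tk[[t]]\oplus t'k[[t']]$.

In both cases $\bar{\mathfrak m}$ is acyclic, by lemma 3.3. The module $R/W$ has no $p$-torsion and reduces to $\bar{\mathfrak m}$, so it is acyclic by lemma 2.1. Since $H^1(P,W)=\operatorname{Hom}(P,W)=0$, we get $H^1(P,R)=0$. Hence $H^1(G,R)=0$.

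*The case $N=4$, $p=2$.* The curve $X=X_0(4)$ has genus zero. By (2.1) and (2.2), $H^1(X,\mathcal O_X)=0$, and therefore $H^1(X_k,\mathcal O)=0$.

There is a single point $x\in X_k$ above $j=0$, and every component of $X_k$ passes through it. By §2.3(c), the ring $R/2R$ is reduced, and so is its subring $R^G/2R^G$. The curve $X_k$ is Cohen-Macaulay, so it follows that $X_k$ is reduced and connected.

The map $M_k/\Gamma\to Y_0(4)_k$ is an isomorphism away from $x$, since the other inertia groups are trivial. Adding the cusps, we obtain a finite bijective morphism $X'\to X_k$ from a reduced proper curve. By (3.1), the quotient $\mathcal O_{X'}/\mathcal O_{X_k}$ is the skyscraper sheaf $H^1(G,R)[2]$ at $x$. Both curves have only constant global functions, and $H^1(X_k,\mathcal O)=0$. So the skyscraper vanishes, and $H^1(G,R)=0$.

*The remaining cases.* Now $n\ge2$ and $N\ne4$. By lemma 4.1, $|P|=p$ unless $N=2^n$, in which case $|P|=4$ and $n\ge3$. Thus $|P|$ always divides $p^{n-1}$. It is therefore a proper divisor of $d=p^{n-1}(p+1)$.

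By §2.3(a) and (b), proposition 3.5 applies. It shows that $P$ acts trivially on $\mathfrak m/\mathfrak m^2$ and that $\mathfrak m$ is acyclic for $P$. Hence $H^1(G,\mathfrak m)=H^2(G,\mathfrak m)=0$, and so $H^1(G,R)\cong H^1(G,k)=\operatorname{Hom}(G,k)$. ∎

### 4.2. Rationality and base change

*Proof of theorem 1.2.* The cusps are regular, so by theorem 3.1 it suffices to show that each $R^G$ has a rational singularity. The ring $R$ is finite over the completed local ring of the $j$-line, which lies in $R^G$. So the finiteness hypotheses of proposition 3.2 hold.

In case (1) of proposition 4.2, apply proposition 3.2 with $I=1$. In case (2), apply it with $I=P$. The map
$$H^1(G,R)\cong\operatorname{Hom}(G,k)\to\operatorname{Hom}(P,k)$$
is injective because $P$ is a Sylow $p$-subgroup. ∎

*Proof of theorem 1.4.* By theorem 3.1, base change fails exactly when $H^1(G,R)\ne0$ for some $(E,C)$. By proposition 4.2, this happens exactly when $n\ge2$, $N\neq4$, and some $G$ has a quotient of order $p$. The group $A_4$ has no quotient of order 2, and $S_3$ has none of order 3. Lemma 4.1 now gives the stated conditions. ∎

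### 4.3. The Manin constant

Let $\Omega$ be the relative dualizing sheaf of $X_0(N)$ over $\mathbb Z$, and let $\mathcal J$ be the Néron model of $J_0(N)$.

**Corollary 4.3.** *For every $N$, the lattice $H^0(X_0(N),\Omega)$ coincides with the lattice of invariant differentials on $\mathcal J$.*

*Proof.* Theorem 1.2, with (2.1) and (2.2), gives $H^1(X_0(N),\mathcal O)=\operatorname{Lie}\mathcal J$. Take $\mathbb Z$-duals and apply Grothendieck duality. ∎

The deduction of corollary 1.3 follows [6]. It uses the central theorem of that paper, which holds for all $N$: *if $f$ is the normalized newform of an elliptic curve over $\mathbb Q$ of conductor $N$, then $\omega_f\in H^0(X_0(N),\Omega)$.*

*Proof of corollary 1.3.* Here $E$ again denotes an elliptic curve over $\mathbb Q$. By the theorem just quoted and corollary 4.3, $\omega_f$ extends to $\mathcal J$. Pulling back along $J_\Delta\to J_0(N)$, we see that it extends to the Néron model of the Jacobian $J_\Delta$ of $X_\Delta$.

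The map $\phi$ induces homomorphisms $\alpha:J_\Delta\to E$ and $\beta:E\to J_\Delta$. They satisfy $\alpha\beta=[\deg\phi]$ and $\alpha^*\omega_E=c_\phi\omega_f$. Therefore
$$\beta^*\omega_f=\frac{\deg\phi}{c_\phi}\,\omega_E.$$
Since $\beta$ extends to Néron models, the left side is an integer multiple of $\omega_E$. ∎

## 5. Conclusion and further questions

### 5.1. Relation to previous work

The congruence conditions in [6] are explained by lemma 4.1. A prime factor of $N$ that is $\equiv3\pmod4$ makes every inertia group above 2 tame. A prime factor $\equiv2\pmod3$ does the same above 3. The levels left open there are those with wild inertia and $n\ge3$, and proposition 3.5 treats them all at once. It also covers $n=2$, apart from $N=4$, without computing a regular model.

Theorem 1.4 shows that the group $H^1(G,R)$ is nonzero for infinitely many $N$. So the reduction step in proposition 3.2 is needed.

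The smallest such level, $N=20$, can be checked directly. The fiber of $X_0(20)$ at 2 consists of three rational curves through one supersingular point, where $|G|=2$. The ring $R/2R$ has three smooth branches with distinct tangents, so its conductor is $\bar{\mathfrak m}^2$. Its invariant ring is therefore that of the three coordinate axes in 3-space. Thus the compactified coarse moduli scheme over $\mathbb F_2$ has arithmetic genus 0, whereas $X_0(20)$ has genus 1.

### 5.2. Further questions

Corollary 1.3 does not prove Manin's conjecture that $c_\phi=\pm1$ for optimal parametrizations. It shows that a prime can divide $c_\phi$ only as often as it divides the degree.

Our proof establishes rationality without constructing a resolution, so the explicit part of Edixhoven's work remains to be extended.

**Question 5.1.** *What are the minimal resolution of $X_0(N)$ and the component groups of $J_0(N)$ at 2 and 3?*

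Theorem 3.1 and proposition 3.2 apply to other level structures as well. Proposition 3.5, however, uses both the source and the target of the isogeny to supply parameters with Möbius actions. For a $\Gamma_1(p^n)$-structure, the natural second parameter is instead a coordinate of the marked point.

**Question 5.2.** *Does $X_\Delta$ have rational singularities for every $\Gamma_1(N)\subset\Delta\subset\Gamma_0(N)$?*
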